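\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bm}{\boldsymbol{m}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\gs}{\mathfrak{S}}

\begin{document}
\title[Higher correlations of long divisor sums]{Higher Correlations of Long Divisor Sums Related to Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the $k$-correlations of the divisor sum $\Lambda_R$ beyond the range $R^k\le N$. For the moments, and for almost all shifts, we reach $R=N$. The formula for the $k$th moment first changes at $R=N^{2/k}$.
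\end{abstract}
\maketitle

\section{Introduction}

For $R\ge1$ let
\begin{equation}\Lambda_R(n)=\sum_{d\mid n,\ d\le R}\mu(d)\log(R/d).\end{equation}
This agrees with $\Lambda(n)$ for $1<n\le R$. Given distinct integers $\bj=(j_1,\dots,j_r)$ and positive integers $\ba=(a_1,\dots,a_r)$ with sum $k$, put
\begin{equation}\cS_k(N,\bj,\ba)=\sum_{n\le N}\Lambda_R(n+j_1)^{a_1}\cdots\Lambda_R(n+j_r)^{a_r}.\end{equation}
Goldston and Y{\i}ld{\i}r{\i}m treated $k\le3$ in \cite{GY1}. The main theorem of \cite{GY3} asserts that, for every $k$ and for $\max|j_i|\le R$,
\begin{equation}\label{GY}
\cS_k(N,\bj,\ba)=\big(\cC_{a_1}\cdots\cC_{a_r}\gs(\bj)+o(1)\big)N(\log R)^{k-r}+O(R^k),
\end{equation}
where $\gs(\bj)$ is the Hardy--Littlewood singular series and the $\cC_a$ are rational. This says nothing once $R\ge N^{1/k+\epsilon}$. Our aim is to find out what happens for larger $R$.

Two earlier results bear on the question. Graham \cite{Gr} showed that the second moment is $N\log R+O(N)$ for all $R\le N$; see \cite{BDT} for the unsmoothed sum. Granville, Koukoulopoulos and Maynard \cite[Theorem 1.3]{GKM}, following \cite{BNP}, found the even moments in the range $R^k\le N$. Their sixth moment has order $N(\log R)^{14}$, whereas \eqref{GY} gives $N(\log R)^5$. So \eqref{GY} must be corrected as well as extended.

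Call $a$ \emph{heavy} if it is even and at least $6$, and \emph{light} otherwise. Put
\[E(a)=a-1\quad(a\text{ light}),\qquad E(a)=\binom a{a/2}-a\quad(a\text{ heavy}),\]
and $E(\ba)=\sum_iE(a_i)$. Let $\mathcal H$ be the set of $i$ with $a_i$ heavy, and let $m_0=\sum_{i\in\mathcal H}\binom{a_i}{a_i/2}$. With $t_i=0$ for $i\notin\mathcal H$, define
\begin{equation}\label{sing}
\gs_{\ba}(\bj)=\int_{\R^{\mathcal H}}\prod_p\Bigg\{\Big(1-\frac1p\Big)^{m_0-r}\frac1p\sum_{n\bmod p}\ \prod_{i:\,p\mid n+j_i}|1-p^{\ii t_i}|^{a_i}\Bigg\}\prod_{i\in\mathcal H}\frac{dt_i}{2\pi t_i^{2a_i}},
\end{equation}
the primes being taken in increasing order. If $\mathcal H$ is empty this is $\gs(\bj)$. In general it is finite, and it is positive exactly when $(j_i)_{i\notin\mathcal H}$ is admissible.

We also need a finite set $\cU_a$ of rational numbers. It is empty for $a\le4$ and is $\{2\}$ for heavy $a$. For odd $a\ge5$ it consists of the $u\in(0,a/2]$ such that $(u,1,\dots,1)\in\R^{a+1}$ lies in a subspace which is spanned by vectors of $\{1\}\times\{0,1\}^a$ and does not contain $(1,0,\dots,0)$. In Section 4 we define a continuous piecewise polynomial function $\cC_a(u)$ on $(0,\infty)\setminus\cU_a$. It takes a constant value $\cC_a(\infty)$ for $u>a/2$. We write $\cC(\ba,u)=\prod_i\cC_{a_i}(u)$.

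\begin{theorem}\label{T1}
If $R\ge2$ and $\log(2+\max|j_i|)\ll\log R$, then
\[\cS_k(N,\bj,\ba)=\big(\cC(\ba,\infty)\gs_{\ba}(\bj)+O((\log R)^{-1+\epsilon})\big)N(\log R)^{E(\ba)}+O(R^k).\]
\end{theorem}

Thus \eqref{GY} is correct when no $a_i$ is heavy. Our main result removes the term $O(R^k)$.

\begin{theorem}\label{T2}
Let $R\ge2$ and $N=R^u$, where $u$ lies in a fixed compact subset of $[1,\infty)$ that meets none of the sets $\cU_{a_i}$. Let $0\le j_i\le N$. Then
\begin{equation}\label{main}
\cS_k(N,\bj,\ba)=\big(\cC(\ba,u)\gs_{\ba}(\bj)+O((\log R)^{-1+\epsilon})\big)N(\log R)^{E(\ba)}
\end{equation}
holds in each of the following cases:
\begin{enumerate}
\item[(a)] when $r=1$, with no further restriction;
\item[(b)] for every $\bj$, when $R^{k-a_1}\le N^{1/2-\epsilon}$;
\item[(c)] for all but $O(N^r(\log N)^{-A})$ of the vectors $\bj$, with no further restriction. Here $A>0$ is arbitrary.
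\end{enumerate}
\end{theorem}

For example, when $\ba=(k-1,1)$ the exponent $1/k$ becomes $1/2$ for every $k$. In all three cases the constant is that of Theorem \ref{T1} as long as $R\le N^{2/\max a_i-\epsilon}$. The next theorem shows that for the $k$th moment the exponent $2/k$ is best possible, for every $k\ge3$.

\begin{theorem}\label{T3}
{\rm(i)} For $u\ge1$ we have $\cC_1(u)=\cC_2(u)=1$ and $\cC_3(u)=\frac34+\max(0,\frac32-u)^2$. For $1\le u\le2$ we have
\[\cC_4(u)=1-(u-1)+(u-1)^2-(1-\cC_4(\infty))(u-1)^3.\]
If $k$ is heavy, then $\cC_k(1)=0$ and $\cC_k(u)$ is strictly increasing on $[1,k/2]$.

{\rm(ii)} For odd $k\ge5$ there is a continuous function $\Psi_k$, not identically zero, such that for $N=e^yR^{k/2}$ with $y$ bounded and $R\to\infty$,
\[\sum_{n\le N}\Lambda_R(n)^k=(\Psi_k(y)+o(1))N(\log R)^{\binom k2-k}.\]

{\rm(iii)} For every $k$ and every fixed $u\ge1$, including $u\in\cU_k$, there is a polynomial $P_{k,u}$ such that for $N=R^u$ and every $A$,
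\[\sum_{n\le N}\Lambda_R(n)^k=NP_{k,u}(\log R)+O(N(\log R)^{-A}).\]
\end{theorem}

The value $\cC_4(\infty)=\frac34$ is computed in \cite{GY3}. Since $\binom k2-k>k-1$ for $k\ge5$, part (ii) shows that some exceptional set is unavoidable in Theorem \ref{T2}. For the third moment we obtain, uniformly for $2\le R\le N$,
\[\sum_{n\le N}\Lambda_R(n)^3=\tfrac34N\log^2R+N\big(\log^+(R^{3/2}/N)\big)^2+O(N(\log R)^{1+\epsilon}).\]

One would like \eqref{main} for every $\bj$ and all $R\le N$. We do not prove this: for $R=N$ and $\ba=(1,\dots,1)$ it contains the Hardy--Littlewood conjecture. For individual shifts our range exceeds $N^{1/k}$ only when some $a_i>k/2$. (For $\ba=(1,1)$ one can go slightly past $N^{1/2}$ using \cite{DFI}.) Nor do we decide whether $\cC_a(u)$ can vanish for large odd $a$. We do not use the recent work on binary correlations of multiplicative functions \cite{Hu,Wa}.

Section 2 introduces a multiple integral which models the correlation. Sections 3--5 evaluate it and prove Theorem \ref{T1}. Sections 6 and 7 prove Theorem \ref{T2}, and Section 8 proves Theorem \ref{T3}.

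\emph{Notation.} We write $L=\log R$, which we may assume to be large, and $\ii=\sqrt{-1}$, $e(x)=e^{2\pi\ii x}$. The divisor function is $\tau$, the Ramanujan sum is $c_q$, and $[P]$ is $1$ or $0$ according as $P$ is true or false. We put $s_I=\sum_{\nu\in I}s_\nu$ and $\widehat K(t)=\int K(x)e^{-\ii t\cdot x}dx$. The letter $A$ denotes an arbitrarily large constant and $\epsilon$ an arbitrarily small one. The exponents $C$ do not depend on $A$ or on the parameter $Z$ below. All three may change from line to line. Implied constants may depend on $\ba$ and on all fixed parameters.

\section*{Acknowledgment}

The multiple contour integral is the method of \cite{GY3}, where it is attributed to Sarnak, Friedlander, Conrey and Farmer. The counting of poles along subspaces, and the role of $\binom a{a/2}$, come from \cite{GKM}. The decomposition of rational functions used in Lemma \ref{pf} is that of Brion and Vergne \cite{BV}. Section 6 uses Motohashi's induction principle \cite{Mo}. Section 7 is the classical circle method for almost all shifts, for which see \cite{MRT} and its references.

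\section{Initial treatment of the correlations}

For $\bs=(s_1,\dots,s_a)$ let $f_{\bs}(n)=\prod_{p\mid n}\prod_{\nu\le a}(1-p^{-s_\nu})$. Integrating on lines with positive real part, we have
\begin{equation}\label{perron}
\Lambda_R(n)^a=\frac1{(2\pi\ii)^a}\int f_{\bs}(n)\prod_{\nu\le a}\frac{R^{s_\nu}}{s_\nu^2}\,d\bs .
\end{equation}
Let $\Delta=\prod_{i<i'}|j_i-j_{i'}|$, so that $\log\Delta\ll L$. For positive integers $\bm=(m_1,\dots,m_r)$ put
\begin{equation}\label{sm}
\mathfrak s(\bm)=\prod_p\frac{p^{v_p(m_1\cdots m_r)}}{(1-1/p)^{r}}\operatorname{meas}\{n\in\Z_p:\ v_p(n+j_i)=v_p(m_i)\text{ for all }i\}.
\end{equation}
Fix a smooth $\phi\ge0$ supported in $[-1,1]$ with integral $1$. Let $Z\ge L$ be a fixed power of $L$, and put $\phi_Z(x)=Z\phi(Zx)$ and $\tilde\phi(w)=\int\phi(x)e^{-wx}dx$. Our model for the summand of $\cS_k$, near $\log(n+j_i)=x_i$, is
\begin{equation}\label{Gdef}
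G(x_1,\dots,x_r)=\sum_{\bm}\mathfrak s(\bm)\prod_{i\le r}\frac{\Lambda_R(m_i)^{a_i}}{m_i}\phi_Z(x_i-\log m_i).
\end{equation}

Let $z=(w_1,\bs_1;\dots;w_r,\bs_r)\in\mathbb C^{k+r}$, where the $i$th \emph{block} has $a_i+1$ variables, and let $X=(x_1,L,\dots,L;\dots;x_r,L,\dots,L)$. By \eqref{perron},
\begin{equation}\label{Gint}
G=\frac1{(2\pi\ii)^{k+r}}\int\cF(z)e^{z\cdot X}\prod_i\tilde\phi(w_i/Z)\prod_{i,\nu}s_{i\nu}^{-2}\,dz,
\end{equation}
where all real parts are positive, $\cF=\prod_p\cF_p$, and
\[\cF_p(z)=\Big(1-\frac1p\Big)^{-r}\int_{\Z_p}\prod_ip^{-w_iv_p(n+j_i)}f_{\bs_i}\big(p^{v_p(n+j_i)}\big)\,dn.\]

Suppose that all real parts are at least $-\delta$, with $\delta$ small. Then $\cF_p=1+O(p^{-1+C\delta})$, and for $p\nmid\Delta$ we have $\cF_p=1+\sum_if_{\bs_i}(p)p^{-1-w_i}+O(p^{-2+C\delta})$. Hence
\begin{equation}\label{zeta}
\cF(z)=H(z)\prod_i\prod_{I\subseteq\{1,\dots,a_i\}}\zeta(1+w_i+s_{i,I})^{(-1)^{|I|}},
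\end{equation}
where $H$ is holomorphic and $H\ll\prod_{p\mid\Delta}(1+Cp^{-1+C\delta})$. Take $\delta=1/\log L$ and use Cauchy's inequality. We find that every fixed derivative of $H$ is $O(L^\epsilon)$ when the real parts are non-negative. On the lines with real part $1/L$, \eqref{Gint} gives the crude bound $G\ll Z^rL^C$ for $x_i\le CL$.

We allow some of the $x_i$ to be $\infty$, meaning the limit as they tend to infinity together. Move the corresponding $w_i$ to real part $-1/(2L)$, keeping the other variables at real part $1/L$. The only poles passed are at $w_i=0$. So
\begin{equation}\label{res}
\text{setting $x_i=\infty$ removes $w_i$ from \eqref{Gint} and replaces $\cF_p$ by }(1-\tfrac1p)\cF_p|_{w_i=0}.
\end{equation}

\section{Partial fractions}

Let $\cA$ be a finite set of non-zero vectors in $\R^n$ with non-negative coordinates. We identify $\ell\in\cA$ with the linear form $\ell\cdot z$. A \emph{flat} is a subspace spanned by a subset of $\cA$.

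Consider a rational function $F=P/(\ell_1\cdots\ell_m)$ with $P$ a polynomial and $\ell_i\in\cA$. It is the Laplace transform of the tempered distribution $\check F=P(\partial)\mu$, where $\mu$ is the image of Lebesgue measure on $[0,\infty)^m$ under $\eta\mapsto\sum\eta_i\ell_i$. In particular $\check F$ is supported in the cone generated by the $\ell_i$. For a flat $V$ define the \emph{excess}
\[e_V(F)=\#\{i:\ell_i\in V\}-(\text{order of vanishing of $P$ along }V^\perp)-\dim V.\]
This does not depend on how $F$ is written. The \emph{nullity} of a list of vectors is its length minus the dimension of its span. We shall often use the following remark: if each member of a list is in the span of the others, then every proper sublist has smaller nullity.

\begin{lemma}\label{pf}
Let $X_0\ne0$ and $D\in\Z$. Suppose that $e_V(F)\le D$ for every flat $V$ containing $X_0$. Then $F$ is a finite sum of fractions $P/(\ell_1^{m_1}\cdots\ell_d^{m_d})$, with $m_i\ge1$ and linearly independent $\ell_i\in\cA$, in each of which either $X_0$ is not in the span of the $\ell_i$, or $\sum(m_i-1)\le D$.
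\end{lemma}

\begin{proof}
A linear relation among the factors of a denominator can be written as $1=\sum c_i\ell_i/\ell_0$. Multiplying by this repeatedly reduces the number of distinct factors. So we may assume that the distinct factors of each denominator are independent.

Fix a complement $V'$ to each flat $V$. Write each numerator in terms of the $\ell_i$ and the forms in the complement of their span, cancel, and use induction on $d$. This gives $F=\sum F_{V,m}$, where $F_{V,m}$ is a sum of fractions in which the $\ell_i$ form a basis of $V$, $\sum(m_i-1)=m$, and $P$ is a polynomial in the forms of $V'$. Discard those $F_{V,m}$ which vanish identically.

Suppose that some $F_{V,m}$ with $X_0\in V$ and $m>D$ remains, and take $V$ maximal. Give the forms of $V'$ generic values, expand $F=\sum F_{W,m'}$ into homogeneous components in the forms of $V$, and take the component of degree $-m-\dim V$. By hypothesis $F$ contributes nothing. A fraction belonging to a flat $W\supsetneq V$ has $\sum(m_i-1)\le D$ by maximality. It therefore has at most $D+\dim V$ factors from $V$ in its denominator, and contributes nothing. Nor does $F_{V,m'}$ for $m'\ne m$. A fraction belonging to a flat $W\not\supseteq V$ contributes a fraction whose denominator does not span $V$.

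Thus the specialized $F_{V,m}$ has an inverse transform on $V$ that is supported in finitely many proper subspaces. But this inverse transform is a locally integrable function, so it is zero. As the specialization was generic, $F_{V,m}=0$, a contradiction.
\end{proof}

\begin{lemma}\label{conv}
Let $K$ lie in a bounded subset of Schwartz space. Let $X$ lie in a small enough conical neighbourhood of $X_0$, with $|X|\ge1$.

{\rm(a)} Under the hypothesis of Lemma \ref{pf}, $(\check F*K)(X)\ll|X|^D$.

{\rm(b)} Suppose that $F$ is homogeneous of degree $-n-D$ with $D\ge0$, and that $e_V(F)\le D-1$ for every proper flat $V\ni X_0$. Then near $X_0$ the distribution $\check F$ is a Lipschitz piecewise polynomial function, homogeneous of degree $D$, and
\[(\check F*K)(X)=\check F(X)\widehat K(0)+O(|X|^{D-1}).\]
\end{lemma}

\begin{proof}
A fraction from Lemma \ref{pf} contributes
\begin{equation}\label{term}
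\int_{[0,\infty)^d}(P(\partial)K)\Big(X-\sum\eta_i\ell_i\Big)\prod_i\frac{\eta_i^{m_i-1}}{(m_i-1)!}\,d\eta .
\end{equation}
This is $O(|X|^{-A})$ if $X_0$ is outside the span of the $\ell_i$, and $O(|X|^{\sum(m_i-1)})$ in any case. This proves (a).

In (b) we may take every fraction to be homogeneous of degree $-n-D$, so that $\sum(m_i-1)=D+n-d+\deg P$. The fractions whose span contains $X_0$ then have $d=n$ and $P$ constant, and their inverse transforms are piecewise polynomial functions. The same argument applies to each $z_jF$, with $D-1$ in place of $D$. So the first derivatives of $\check F$ are $O(|X|^{D-1})$ in the cone, and (b) follows.
\end{proof}

\section{The poles in a single block}

Let $z=(w,s_1,\dots,s_a)$, and let $\cA$ consist of the forms $w+s_I$, for $I\subseteq\{1,\dots,a\}$, and the forms $s_\nu$. The polar part of one block in \eqref{Gint} is
\begin{equation}
Q=\prod_I(w+s_I)^{-(-1)^{|I|}}\prod_\nu s_\nu^{-2},
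\end{equation}
which is homogeneous of degree $-2a$. For a flat $W$, let $Q_W$ be the product of those factors of $Q$ whose forms lie in $W$. Write $X_u=(u,1,\dots,1)$. Let $\cU_a^*$ be defined like $\cU_a$, but without the restriction $u\le a/2$. It is finite, since a subspace not containing $w$ contains at most one $X_u$.

For heavy $a$ put $M=\binom a{a/2}$. There are $M/2$ sets $J\subset\{1,\dots,a\}$ with $|J|=a/2$ and $1\in J$. Let $v_J$ have $w$-coordinate $0$, and $s_\nu$-coordinate $1$ for $\nu\in J$ and $-1$ for $\nu\notin J$. Put $V_J=v_J^\perp$. The members of $\cA$ in $V_J$ are the $M$ forms $w+s_I$ with $|I\cap J|=|I\setminus J|$. They span $V_J$ and all have $|I|$ even. Each is in the span of the others, because
\begin{equation}\label{rel}
(w+s_I)+(w+s_{I^c})=w+(w+s_1+\dots+s_a).
\end{equation}
Their nullity is $M-a=E(a)$.

\begin{lemma}\label{count}
Let $u>0$ with $u\notin\cU_a^*$, and let $V$ be a flat containing $X_u$. Then $e_V(Q)=E(a)$ if $a$ is light and $V=\R^{a+1}$, or if $a$ is heavy and $V=V_J$. In all other cases $e_V(Q)\le E(a)-1$.
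\end{lemma}

\begin{proof}
We have $e_V(Q)=\kappa+2b-\dim V$, where $\kappa=\sum_{w+s_I\in V}(-1)^{|I|}$ and $b$ is the number of $s_\nu$ in $V$. If some $s_\nu\in V$, pairing $I$ with $I\triangle\{\nu\}$ gives $\kappa=0$. Also $\dim V\ge b+1$, since $X_u\in V$. So $e_V(Q)\le a-1$, with equality only for $V=\R^{a+1}$. This settles the case $b\ge1$, because $E(a)\ge a$ for heavy $a$. From now on let $b=0$, so that $V$ is proper.

\emph{Case 1: $a\le4$.} If $a=1$ then $w\notin V$, and so $e_V(Q)\le-1$. In general $e_V(Q)$ is at most the nullity of the forms $w+s_I\in V$ with $|I|$ even. For $a=2,3$ these forms are independent. For $a=4$ there are eight forms with $|I|$ even, and they span $\R^5$. By \eqref{rel}, those in $V$ have nullity at most $2$.

\emph{Case 2: $a\ge5$ odd.} Since $u\notin\cU_a^*$ we have $w\in V$, and hence $s_1+\dots+s_a\in V$. By \eqref{rel} the map $I\mapsto I^c$ permutes the sets counted in $\kappa$. It changes their parity, so $\kappa=0$.

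\emph{Case 3: $a$ heavy.} Let $d=a+1-\dim V$, so that $1\le d\le a$. We must show that $\kappa\le M-d$ unless $V=V_J$. Let $\mathbb T$ be the image of $V^\perp$ in $(\R/\Z)^{a+1}$. By orthogonality,
\[\kappa=\int_{\mathbb T}e(\theta_0)\prod_{\nu=1}^a(1-e(\theta_\nu))\,d\theta .\]
Each of $\theta_1,\dots,\theta_a$ is uniformly distributed, as $b=0$. Put $\mu_q=\int_0^1|1-e(\theta)|^qd\theta$, so that $\mu_a=M$.

Suppose that $d=1$ and $V^\perp=\R v$. H\"older's inequality gives $|\kappa|\le M$, with equality only if $|v_1|=\dots=|v_a|$. Scale so that these equal $1$, and let $n_-$ of them be negative. Then there are $\binom a{n_--v_0}$ sets $I$ with $w+s_I\in V$. So $\kappa=M$ forces $v_0=-\frac12\sum_{\nu\ge1}v_\nu$. Now $X_u\cdot v=0$ reads $(1-u/2)\sum_{\nu\ge1}v_\nu=0$. Since $u\ne2$, we get $V=V_J$ for some $J$.

Suppose that $d\ge2$. An affine space of dimension $a-d$ contains at most $2^{a-d}$ vertices of the cube, so $\kappa\le2^{a-d}$. This suffices for $a=6$ and $a=8$. Let $a\ge10$. Since $X_u\in V$, the forms $s_\nu$ span the dual of $V^\perp$, and so two of $\theta_1,\dots,\theta_a$ are independent. H\"older's inequality now gives $|\kappa|\le M(\mu_{a/2}^2/\mu_a)^{2/a}$. By the convexity of $\log\mu_q$, the ratio $\mu_{q/2}^2/\mu_q$ decreases with $q$, and it equals $2/3$ at $q=4$. Hence $|\kappa|\le M-2M/(3a)\le M-a$.
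\end{proof}

We can now define the constants. Let $v=(-2,1,\dots,1)$. Every pole $\ell$ of $Q$ other than $w$ has $v\cdot\ell\ge0$. Writing $x=(x_0,x_1,\dots,x_a)$, it follows that
\begin{equation}\label{half}
\text{an inverse transform having only these poles is supported in }v\cdot x\ge0 .
\end{equation}

For light $a$ and $u\notin\cU_a^*$, Lemmas \ref{count} and \ref{conv}(b) show that $\check Q$ is a Lipschitz function near $X_u$. We put $\cC_a(u)=\check Q(X_u)$. By \eqref{half} applied to $wQ$, the distribution $\check Q$ does not depend on $x_0$ in the region $v\cdot x<0$. So $\cC_a(u)$ extends to a constant on $u>a/2$. In that region $\check Q$ is the inverse transform of $(wQ)|_{w=0}$, which is the rational function used to define $\cC_a$ in \cite[(6.23)]{GY3}. The computation in Lemma \ref{pf} can be done over $\mathbb Q$, so this constant is rational.

For heavy $a$, write $\check Q_{V_J}=B_J(x)\delta(v_J\cdot x)$. Lemma \ref{conv}(b), applied in the space $V_J$, shows that $B_J$ is locally Lipschitz, piecewise polynomial, and homogeneous of degree $E(a)$. We put $\cC_a(u)=\frac M2B_J(X_u)$, which by symmetry does not depend on $J$. It is constant for $u>a/2$, by \eqref{half} again.

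\begin{lemma}\label{block}
Let $u_0>0$ with $u_0\notin\cU_a^*$, and let $W$ be a flat. For $u$ near $u_0$, and $K$ in a bounded subset of Schwartz space,
\[(\check Q_W*K)(LX_u)=\cC_a(u)\lambda_W(K)L^{E(a)}+O(L^{E(a)-1}).\]
Here $\lambda_W(K)=[W=\R^{a+1}]\widehat K(0)$ for light $a$, and
\[\lambda_W(K)=\frac2M\sum_{J:\,V_J\subseteq W}\frac1{2\pi}\int_\R\frac{Q_W}{Q_{V_J}}(\ii tv_J)\,\widehat K(tv_J)\,dt\]
for heavy $a$. If $X_{u_0}\notin W$, the left side is $O(L^{-A})$.
\end{lemma}

\begin{proof}
The last assertion holds because $\check Q_W$ is supported in $W$. If $W$ is not one of the flats of excess $E(a)$ and is not $\R^{a+1}$, apply Lemma \ref{conv}(a) to the set $\cA\cap W$, using Lemma \ref{count}. If $a$ is light and $W=\R^{a+1}$, use Lemma \ref{conv}(b). If $W=V_J$, use Lemma \ref{conv}(b) in $V_J$, together with
\[\int K(x)\delta(v_J\cdot x)\,dx=\frac1{2\pi}\int\widehat K(tv_J)\,dt .\]

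It remains to treat heavy $a$ with $W=\R^{a+1}$. On the line $\mathbb Cv_J$ the function $Q/Q_{V_J}$ equals $cs_1^m$, where $c\neq0$ and $m=M-2a\ge0$. Put $F=Q-\sum_Jcs_1^mQ_{V_J}$. We claim that $e_V(F)\le E(a)-1$ for every flat $V\ni X_{u_0}$. At $V_J$, the choice of $c$ lowers the excess of $Q-cs_1^mQ_{V_J}$ to at most $E(a)-1$. At a flat $V\not\supseteq V_J$, the excess of $s_1^mQ_{V_J}$ is at most the nullity of a proper sublist of the forms in $V_J$. At $\R^{a+1}$ it is at most $M-a-1$. With Lemma \ref{count} this proves the claim. So $F$ contributes $O(L^{E(a)-1})$. The subtracted terms are covered by the case $W=V_J$, with $c\partial_1^mK$ in place of $K$.
\end{proof}

\section{The $k$-correlations}

\begin{proposition}\label{model}
Suppose that each $u_i$ is either $\infty$ or lies in a fixed compact subset of $(0,\infty)\setminus\cU_{a_i}$. Then
\[G(u_1L,\dots,u_rL)=\Big(\gs_{\ba}(\bj)\prod_i\cC_{a_i}(u_i)+O(L^{-1+\epsilon})\Big)L^{E(\ba)},\]
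and $\gs_{\ba}(\bj)\ll L^\epsilon$.
\end{proposition}

\begin{proof}
\emph{Localization.} In \eqref{Gint} let every variable have real part $\sigma$, and write $t$ for the vector of imaginary parts. Insert a smooth partition of unity $\sum_{t_0\in\Z^{k+r}}\psi(t-t_0)=1$, with $\psi$ supported in $[-1,1]^{k+r}$. For each cube, let $W=W_1\oplus\dots\oplus W_r$ be the span of those forms $\ell$, from any block, which satisfy $|\ell\cdot t|\le1$ somewhere in the cube. Put $Q_W=\prod_iQ_{W_i}$.

On the cube the forms in $W$ are bounded, and the others exceed $1$ in modulus. Recall that $(s\zeta(1+s))^{\pm1}$ is holomorphic on $\Re s\ge0$. Recall also that each derivative of $\zeta(1+s)^{\pm1}$ is $O(|s|^\epsilon)$ when $\Re s\ge0$ and $|\Im s|\ge1$. By \eqref{zeta}, the integrand on the cube is therefore $Q_W(z)e^{z\cdot X}$ times a smooth function of $t$, each of whose derivatives is $O(\omega(t_0))$. Here
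\[\omega(t_0)=L^\epsilon(1+|t_0|)^\epsilon\prod_{i,\nu}(1+|t_{0,s_{i\nu}}|)^{-2}\prod_i(1+|t_{0,w_i}|/Z)^{-3}.\]

Choose $t_1\in W^\perp$ with $t_1=t_0+O(1)$. Translation by $\ii t_1$ leaves $Q_W$ unchanged. As $\sigma\to0$, the distributions $Q_W(\sigma+\ii t)$ converge boundedly to the Fourier transform of $\check Q_W$. Since $\sum\omega(t_0)<\infty$, we may pass to the limit term by term, and we obtain
\begin{equation}\label{cubes}
G=\sum_{t_0}e^{\ii t_1\cdot X}(\check Q_W*K_{t_0})(X),
\end{equation}
where the functions $K_{t_0}/\omega(t_0)$ lie in a bounded subset of Schwartz space.

\emph{Large $u_i$.} Differentiation with respect to $x_i$ multiplies the integrand by $w_i$. If $w_i\in W$, let this cancel the pole at $w_i$; otherwise absorb it into the smooth factor. By \eqref{half},
\begin{equation}\label{flat}
\frac{\partial G}{\partial x_i}\ll L^CZ^{r+2}|X|^C(2x_i-a_iL)^{-A}\qquad(2x_i-a_iL\ge1).
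\end{equation}
So, at a cost of $O(L^{-A})$, we may replace every $u_i$ that is infinite, or exceeds $a_i/2$ by a fixed amount, by a large fixed number. We may therefore assume that each $u_i$ is near a point $u_i^0\notin\cU_{a_i}^*$. By compactness it is enough to treat one such neighbourhood.

\emph{The error terms.} The cubes with $X_{u_i^0}\notin W_i$ for some $i$ contribute $O(L^{-A})$ in total, by Lemma \ref{block}. On the remaining cubes, $u_i^0t_{w_i}+\sum_\nu t_{s_{i\nu}}$ is bounded for every $i$. So the $s$-coordinates of $t_0$ determine its $w$-coordinates up to $O(1)$, and $\sum\omega(t_0)\ll L^\epsilon$ over these cubes. Apply Lemma \ref{block} in each block. This is legitimate because tensor products of bounded families of tempered distributions are bounded. The errors add up to $O(L^{E(\ba)-1+\epsilon})$.

\emph{The main terms.} A cube that meets the line $\R v_J$ in block $i$ has $V_J\subseteq W_i$. A cube that meets the origin in block $i$ has $W_i=\R^{a_i+1}$. Also $t_1\cdot X=0$ whenever the main term is non-zero. So the partition of unity can be summed again. The result is $L^{E(\ba)}\prod_i\cC_{a_i}(u_i)$ times an average, over the sets $J_i$ for $i\in\mathcal H$, of
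\begin{equation}\label{lead}
\int_{\R^{\mathcal H}}\frac{\cF(z)\prod s_{i\nu}^{-2}}{\prod_{i\notin\mathcal H}Q\ \prod_{i\in\mathcal H}Q_{V_{J_i}}}\ \prod_{i\in\mathcal H}\frac{dt_i}{2\pi}.
\end{equation}
Here $z$ is $0$ in the light blocks and $\ii t_iv_{J_i}$ in the heavy ones, and removable singularities are removed. This integral converges absolutely and is $O(L^\epsilon)$.

At these points $w_i=0$ and $f_{\bs_i}(p)=|1-p^{\ii t_i}|^{a_i}$, while $\prod_\nu s_{i\nu}^{-2}=t_i^{-2a_i}$ in a heavy block. Each of the $m_0$ zeta factors whose pole is removed by some $Q_{V_{J_i}}$ leaves a factor $1-1/p$ in the Euler product of $H$. The corresponding factors from a light block cancel. The other zeta factors are given by their Euler products on the line $\Re s=1$, provided $t_i\neq0$. Thus \eqref{lead} equals \eqref{sing}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Expand each $\Lambda_R$. A choice of $k$ divisors restricts $n$ to at most one residue class, and $\sum_{d\le R}\log(R/d)\ll R$. So $\cS_k$ is $N$ times the mean value of the summand, plus $O(R^k)$. By \eqref{perron}, this mean value is the integral of $\prod_p(1-1/p)^r\cF_p|_{w_1=\dots=w_r=0}$ against $\prod R^{s_{i\nu}}s_{i\nu}^{-2}$. By \eqref{res} it equals $G(\infty,\dots,\infty)$. Now apply Proposition \ref{model}.
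\end{proof}

\section{Individual shifts}

In this section and the next, $R\le N\le R^{C}$. We use the following standard estimates; see \cite[Chapters 13 and 17]{IK}, \cite{Sh} and \cite{Wo}.

\begin{enumerate}
\item[(S)] If $x^\epsilon\le y\le x$ and $q\le y^{1-\epsilon}$, the sum of $\tau(n)^C$ over $x-y<n\le x$ with $n\equiv b\pmod q$ is $O((y/q)(\tau(q)\log x)^{C'})$.
\item[(B)] The bound
\[\sum_{q\le x^{1/2-\epsilon}}\max_{(b,q)=1}\Big|\sum_{n\equiv b\,(q)}\alpha(n)-\frac1{\varphi(q)}\sum_{(n,q)=1}\alpha(n)\Big|\ll\frac x{(\log x)^A}\]
holds if $\alpha$ is $1$ or $\mu$ restricted to an interval in $[1,x]$. It also holds if $\alpha=\alpha'*\alpha''$, where the factors are divisor-bounded and supported on $n\asymp M'$ and $n\asymp M''$, with $M',M''\ge x^\delta$ and $M'M''\ll x$, and $\alpha'$ satisfies the Siegel--Walfisz condition.
\item[(V)] We have $\sum_{n\le x}\mu(n)e(n\theta)\ll x(\log x)^{-A}$ uniformly in $\theta$. If $|\theta-b/q|\le q^{-2}$ with $(b,q)=1$ and $q\le x$, then
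\[\sum_{m\le M}\min(x/m,\|m\theta\|^{-1})\ll(M+x/q+q)\log x\qquad(M\le x),\]
and for $\alpha'*\alpha''$ as in (B),
\[\sum_n(\alpha'*\alpha'')(n)e(n\theta)\ll x(\log x)^C(q^{-1}+x^{-\delta}+q/x)^{1/2}.\]
\end{enumerate}
Let $\mathfrak M(P)$ be the set of $\theta$ within $P/N$ of a fraction with denominator at most $P$.

\begin{lemma}\label{dist}
Let $F=\Lambda_R^a$.

{\rm(a)} We have
\[\sum_{q\le N^{1/2-\epsilon}}\tau(q)^C\max_b\max_{x\le3N}\Big|\sum_{m\le x}F(m)\Big([m\equiv b\ (q)]-\frac{[(m,q)=(b,q)]}{\varphi(q/(b,q))}\Big)\Big|\ll NL^{-A}.\]

{\rm(b)} Given $A$, there is a fixed power $P$ of $L$ such that $\sum_{m\le x}F(m)e(m\theta)\ll NL^{-A}$ for all $x\le3N$ and $\theta\notin\mathfrak M(P)$.
\end{lemma}

\begin{proof}
By (S) and Cauchy's inequality we may drop the factor $\tau(q)^C$. Use \eqref{perron} with $\Re s_\nu=1/L$. Truncating at $|s_\nu|\le L^{B}$ changes $F(m)$ by $O(\tau(m)^aL^{C-B})$, which is acceptable for large $B$. So it is enough to prove both bounds, for every $A$, for $f=f_{\bs}$ with $|s_\nu|\le L^B$.

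In (a) put $g=(b,q)$ and $m=gm'$. Then $f(gm')=f(g)f^{(g)}(m')$, where $f^{(g)}(m')=\prod_{p\mid m',\,p\nmid g}f(p)$. Let $Y=3N/g$. It suffices to bound the discrepancy of $f^{(g)}$ in reduced classes, summed over moduli up to $Y^{1/2-\epsilon}$, by $O(\tau(g)^CYL^{-A})$, since we may then sum over $g$. In (b) we take $g=1$.

Comparing Euler factors gives $f^{(g)}=h*\alpha_1*\dots*\alpha_{2^a}$. Here each $\alpha_l(n)$ is $n^{-s_I}$ or $\mu(n)n^{-s_I}$, and $h$ is multiplicative and divisor-bounded, with $h(p)=0$ for $p\nmid g$. Hence $\sum_n|h(n)|n^{-1/2-\epsilon/2}\ll\tau(g)^C$. Fix a small $\delta>0$. The terms in which the argument $d$ of $h$ exceeds $Y^\delta$ contribute at most
\[Y^{o(1)}\sum_{Y^\delta<d\le Y}|h(d)|(Y/d+Y^{1/2-\epsilon}),\]
which saves a power of $Y$.

Split the remaining variables into intervals of ratio $1+L^{-B'}$. The boxes cut by the condition $m'\le x/g$ are acceptable by (S), once $B'$ is large. The boxes in which the product of the variables is below $Y^{1-\delta}$ are trivially acceptable. There are $L^{O(1)}$ other boxes. In each of them the longest of the $\alpha_l$, say $\alpha_1$, has length at least $Y^\delta$. It satisfies the Siegel--Walfisz condition, by partial summation.

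If the product of the other variables exceeds $Y^\delta$, use the bilinear estimates in (B) and (V). Otherwise $\alpha_1$ has length at least $Y^{1-2\delta}$. Then remove $n^{-s_I}$ by partial summation, use the estimates for $1$ or $\mu$ in (B) and (V), and sum over the other variables. In (b), Dirichlet's theorem supplies an approximation to $\theta$ with $P<q\le N/P$, and we choose $P$ after $B$ and $B'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(a),(b)]
Part (a) is the case $r=1$ of part (b). Write $F_i=\Lambda_R^{a_i}$ and $m=n+j_1$. The product $\prod_{i\ge2}F_i(m+j_i-j_1)$ is a linear combination of residue classes to moduli $q\le R^{k-a_1}$. For each $q$ the coefficients have total size $O(L^k\tau(q)^k)$.

The subtracted term in Lemma \ref{dist}(a) is the probability that $\xi m\equiv b\pmod q$, where $\xi$ is a random element of $\prod_p\Z_p^\times$. Hence
\[\cS_k=\sum_{j_1<m\le N+j_1}F_1(m)\varrho(m)+O(NL^{-A}),\qquad\varrho(m)=\mathbb E_\xi\prod_{i\ge2}F_i(\xi m+j_i-j_1).\]
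That probability is at most $(m,q)/\varphi(q)$, so $\varrho(m)\ll L^C\tau(m)^C$. By Cauchy's inequality, the sum over $m$ equals
\[\int_0^N\sum_m\frac{F_1(m)\varrho(m)}m\phi_Z\Big(\log\frac{x+j_1}m\Big)dx+O(NL^CZ^{-1/2}).\]

Now insert \eqref{perron}. The Dirichlet series $\sum_mF_1(m)\varrho(m)m^{-1-w_1}$ becomes the integral of an Euler product whose factor at $p$ is
\[\sum_{\nu\ge0}\frac{f_{\bs_1}(p^\nu)}{p^{\nu(1+w_1)}}\mathbb E_\xi\prod_{i\ge2}f_{\bs_i}\big(p^{v_p(\xi p^\nu+j_i-j_1)}\big)=\Big(1-\frac1p\Big)^{r-1}\cF_p\big|_{w_2=\dots=w_r=0}.\]
So by \eqref{res}, when $Z$ is a large enough power of $L$,
\begin{equation}\label{SG}
\cS_k=\int_0^NG(\log(x+j_1),\infty,\dots,\infty)\,dx+O(NL^{-A}).
\end{equation}
The argument so far is valid whether or not $u\in\cU_{a_i}$.

For a small fixed $\eta>0$, the range $x\le N^{1-\eta}$ is negligible by the crude bound for $G$. In the remaining range we apply Proposition \ref{model} with $u_1=\log(x+j_1)/L$. Since $\cC_{a_1}$ is locally Lipschitz, $\cC_{a_1}(u_1)=\cC_{a_1}(u)+O(\log(2N/x)/L)$, and this error has mean $O(1/L)$. For $i\ge2$ we have $u>2a_i$, so $\cC_{a_i}(\infty)=\cC_{a_i}(u)$. This proves \eqref{main}.
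\end{proof}

\section{Almost all shifts}

Let $Y=N^{1/(20r)}$ and $\mathcal J=(\sqrt N,2N]$. For $F=\Lambda_R^a$ and $x,n\in\mathcal J$ define
\[F_q(x)=\frac1{\varphi(q)}\sum_m\frac{F(m)c_q(m)}m\phi_Z\Big(\log\frac xm\Big),\qquad F^\sharp(n)=\sum_{q\le Y}F_q(n)c_q(n).\]
Since $|c_q(m)|\le(q,m)$, we have for all $q$
\begin{equation}\label{Fq}
F_q(x),\ xF_q'(x)\ll N^\epsilon\tau(q)/\varphi(q).
\end{equation}
For $q\le Y$, (S) gives $F_q(x)\ll L^C\tau(q)^C/\varphi(q)$. Hence $F^\sharp(n)\ll L^C\tau(n)^C$.

\begin{lemma}\label{fourier}
If $Z$ is a large enough power of $L$ in terms of $A$, then
\[\sum_{n\in\mathcal J}(F-F^\sharp)(n)e(n\theta)\ll NL^{-A}\]
uniformly in $\theta$.
\end{lemma}

\begin{proof}
The sum involving $F^\sharp$ is the sum of $\sum_nF_q(n)e(n(\theta-b/q))$ over reduced fractions $b/q$ modulo $1$ with $q\le Y$. By \eqref{Fq} and partial summation, the fractions at distance more than $N^{-1/2}$ from $\theta$ contribute $O(Y^2N^{1/2+\epsilon})$. At most one fraction remains. If there is one, write $\theta=b/q+\beta$. Replace the sum over $n$ by an integral and substitute $x=me^\xi$. This term is then
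\begin{equation}\label{avg}
\int\phi_Z(\xi)e^\xi\frac1{\varphi(q)}\sum_{\substack{b'\bmod q\\(b',q)=1}}\ \sum_{me^\xi\in\mathcal J}F(m)e\Big(m\Big(\frac{b'}q+e^\xi\beta\Big)\Big)d\xi+O(N^{1/2+\epsilon}).
\end{equation}

Take $P$ from Lemma \ref{dist}(b). If $\theta\notin\mathfrak M(2P)$, then no frequency in \eqref{avg} lies in $\mathfrak M(P)$. So the sums involving $F$ and $F^\sharp$ are both $O(NL^{-A})$. If $\theta\in\mathfrak M(2P)$, then $q\le2P$ and $|\beta|\le2P/N$. We may replace $e^\xi$ by $1$ throughout \eqref{avg}, at a cost of $O(NL^C(P/Z+Z^{-1/2}))$. By Lemma \ref{dist}(a) and partial summation, the inner sum is then independent of $b'$ up to $O(NL^{-A})$. Taking $b'=b$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(c)]
The terms $n\le\sqrt N$ of $\cS_k$ are negligible. In the others we replace $F_i=\Lambda_R^{a_i}$ by $F_i^\sharp$, one $i$ at a time. Let $B(n)$ be the product of the other factors, so that $\sum_n|B(n)|^2\ll NL^C$ by H\"older's inequality. Parseval's identity and Lemma \ref{fourier} give
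\[\sum_{0\le j_i\le N}\Big|\sum_{\sqrt N<n\le N}(F_i-F_i^\sharp)(n+j_i)B(n)\Big|^2\ll N^3L^{C-2A}.\]
As $A$ is arbitrary, all the replacements together cost $O(NL^{-A})$, apart from $O(N^rL^{-A})$ vectors $\bj$.

For $\bq=(q_1,\dots,q_r)$ let $\mathfrak c(\bq)$ be the mean value of the periodic function $\prod_ic_{q_i}(n+j_i)$. By \eqref{Fq} and partial summation,
\begin{equation}\label{sharp}
\sum_{\sqrt N<n\le N}\prod_iF_i^\sharp(n+j_i)=\int_{\sqrt N}^N\sum_{q_1,\dots,q_r\le Y}\mathfrak c(\bq)\prod_iF_{i,q_i}(x+j_i)\,dx+O(Y^{3r}N^\epsilon).
\end{equation}

The function $\mathfrak c$ is multiplicative. Let $q=[q_1,\dots,q_r]$ and $p^\nu\,\|\,q$. The factor of $\mathfrak c(\bq)$ at $p$ vanishes unless $p^\nu$ divides two of the $q_i$. For $i\ne i'$, the mean of $(n+j_i,p^\nu)(n+j_{i'},p^\nu)$ is at most $2(\nu+1)(\Delta,p^\nu)$. Bounding the other Ramanujan sums trivially, we get
\[\mathfrak c(\bq)\Big/\prod_i\varphi(q_i)\ll(q,\Delta)q^{-2+\epsilon}.\]
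So we may remove the restrictions $q_i\le Y$ in \eqref{sharp} at a cost of $O(N^{1+\epsilon}\tau(\Delta)Y^{-1/2})$.

Next, we have
\[\sum_{\nu\ge0}\frac{c_{p^\nu}(m)c_{p^\nu}(n)}{\varphi(p^\nu)}=\frac{p^{v_p(m)}}{1-1/p}\,[v_p(n)=v_p(m)].\]
It follows that $\sum_{\bq}\mathfrak c(\bq)\prod_ic_{q_i}(m_i)/\varphi(q_i)$ is the number $\mathfrak s(\bm)$ of \eqref{sm}. By \eqref{Gdef}, for all the non-exceptional $\bj$,
\[\cS_k=\int_{\sqrt N}^NG(\log(x+j_1),\dots,\log(x+j_r))\,dx+O(NL^{-A}).\]
Proposition \ref{model} now gives \eqref{main}, just as after \eqref{SG}.
\end{proof}

\section{The constants $\cC_k(u)$ and the exceptional values of $u$}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
The term $\prod s_\nu^{-2}$ has inverse transform supported on $x_0=0$, so we may subtract it from $Q$. For $a=1$ this leaves $1/(ws_1)$, and so $\check Q=1$ on the open positive orthant. For $a=2$ it leaves $1/(ws_1s_2(w+s_1+s_2))$, and so $\check Q=\min(x_0,x_1,x_2)$.

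For $a=3$ it leaves
\[\frac{2w+s_1+s_2+s_3}{ws_1s_2s_3(w+s_1+s_2)(w+s_1+s_3)(w+s_2+s_3)}.\]
Thus $\check Q=(2\partial_0+\partial_1+\partial_2+\partial_3)\mathcal V$, where $\mathcal V(x)$ is the volume of
\[\{\eta\in[0,\infty)^3:\ \eta_1+\eta_2+\eta_3\le x_0,\ \eta_2+\eta_3\le x_1,\ \eta_1+\eta_3\le x_2,\ \eta_1+\eta_2\le x_3\}.\]
For $x_0\ge x$, slicing by the value of $\eta_1+\eta_2+\eta_3$ gives
\[\mathcal V(x_0,x,x,x)=\tfrac14x^3-\tfrac1{12}\max(0,3x-2x_0)^3 .\]
The derivative is taken along this plane, and the formula for $\cC_3$ follows.

For $a=4$ write $Q=e^\Pi\prod s_\nu^{-2}$, where
\[\Pi=-\sum_I(-1)^{|I|}\log(w+s_I)=\int_0^\infty e^{-wx_0}\prod_\nu(1-e^{-s_\nu x_0})\frac{dx_0}{x_0}.\]
Then $\Pi\prod s_\nu^{-2}$ is the Laplace transform of $x_0^{-1}\prod_\nu\min(x_\nu,x_0)$. Since $\Pi$ vanishes on each hyperplane $s_\nu=0$, the function $(e^\Pi-1-\Pi)\prod s_\nu^{-2}$ is holomorphic in the tube where all $\Re(w+s_I)>0$. It has polynomial growth on vertical planes there. Both the function and the tube are invariant under $(w,\bs)\mapsto(w+\sum s_\nu,-\bs)$. Hence $\check Q(x)-x_1x_2x_3x_4/x_0$ is invariant under $(x_\nu)\mapsto(x_0-x_\nu)$ in the region $0<x_\nu<x_0$. For $1<u<2$ we have $u/(u-1)>2$, and so
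\[\cC_4(u)-1/u=(u-1)^3\cC_4(\infty)-(u-1)^4/u .\]
This is the stated formula, and the endpoints follow by continuity.

Finally let $k$ be heavy. Consider the polytope of $(\eta_I)\ge0$ with $\sum_{I\ni\nu}\eta_I=1$ for all $\nu$, where $I$ runs over the non-empty sets with $w+s_I\in V_J$. By symmetry it contains a point with all coordinates positive. Up to a positive constant, $\cC_k(u)$ is the volume of the part where $\sum\eta_I\le u$. Since $\sum|I|\eta_I=k$ and $2\le|I|\le k$, we have $1\le\sum\eta_I\le k/2$. The lower bound is attained by the full set, and the upper bound by a partition into pairs. The assertion follows by convexity.
\end{proof}

For the rest of this section let $r=1$ and $j_1=0$. By \eqref{SG},
\begin{equation}\label{Gbar}
\sum_{n\le N}\Lambda_R(n)^k=N\overline G(\log N)+O(NL^{-A}),
\end{equation}
where $\overline G$ is \eqref{Gint} with an extra factor $1/(1+w)$. The decomposition \eqref{cubes} and the bound \eqref{flat} apply equally to $\overline G$.

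\begin{proof}[Proof of Theorem \ref{T3}(iii)]
Here $X=LX_u$. As before, only the cubes with $X_u\in W$ matter, and for these $t_1\cdot X=0$. Over them $\sum\omega(t_0)(1+|t_0|)^{1/2}\ll L^\epsilon$. So we may replace $\tilde\phi(w/Z)$ by $1$ at a cost of $O(L^CZ^{-1/2})$. The functions $K_{t_0}$ are then independent of $R$.

Decompose $Q_W$ into fractions with independent denominators, and consider \eqref{term}. It is $O(L^{-A}\omega(t_0))$ unless $X_u=\sum\xi_i\ell_i$ with all $\xi_i\ge0$. In that case put $\eta_i=L\xi_i+\eta_i'$, and extend the range of $\eta_i'$ to $\R$ whenever $\xi_i>0$. Up to $O(L^{-A}\omega(t_0))$, this gives a polynomial in $L$ of bounded degree, with coefficients $O(\omega(t_0))$ that are independent of $R$. Summing over $t_0$ and using \eqref{Gbar} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
Let $v=(-2,1,\dots,1)$, $V=v^\perp$ and $D=\binom k2-k$. The members of $\cA$ in $V$ are the forms $w+s_I$ with $|I|=2$. They span $V$, each is in the span of the others, and their nullity is $D$. By Lemma \ref{conv}(b), $\check Q_V=B(x)\delta(v\cdot x)$, where $B$ is locally Lipschitz and homogeneous of degree $D$. Moreover $B(X_{k/2})>0$, because $X_{k/2}$ is a positive multiple of the sum of these forms.

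Let $X=LX_{k/2}+(y,0,\dots,0)$ with $|y|\le L^\epsilon$, and apply \eqref{cubes} to the derivative $\overline G'$. The extra factor in the integrand is now $w/(1+w)$. Only the cubes with $X_{k/2}\in W$ matter. On such a cube the rational function is $F=wQ_W$ if $w\in W$, and $F=Q_W$ otherwise. Write $F=F_0P/\prod\ell'$, where $F_0$ collects the poles in $V$ and every $\ell'$ has $v\cdot\ell'>0$. Let $\mu'$ be the inverse transform of $1/\prod\ell'$. Then
\[(\check F*K)(X)=\iint(P(\partial)K)(X-\xi-\xi')\,d\check F_0(\xi)\,d\mu'(\xi').\]
Here $v\cdot\xi=0$, $v\cdot\xi'\gg|\xi'|$ and $v\cdot X=-2y$. So the range $|\xi'|>L^{2\epsilon}$ is negligible.

If $V\not\subseteq W$, the poles of $F_0$ have nullity at most $D-1$, and the integral is $O(L^{D-1+C\epsilon}\omega(t_0))$. If $V\subseteq W$, then $F_0=Q_V$, and with the same error we may replace $B(\xi)$ by $B(X_{k/2})L^D$. This leaves
\[B(X_{k/2})L^D\frac1{2\pi}\int_\R\frac F{Q_V}(\ii tv)\,\widehat K(tv)e^{-2\ii ty}\,dt .\]
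The function $(F/Q_V)(\ii tv)$ is $1$ if $W=V$. If $W=\R^{k+1}$ it is a non-zero multiple of $t^m$, where $m=\binom k2+1-2k\ge1$. Summing over the cubes, and removing $\tilde\phi(w/Z)$, we obtain
\[\overline G'(kL/2+y)=L^Dh(y)+O(L^{D-1+C\epsilon}),\qquad h(y)=\frac{B(X_{k/2})}{2\pi}\int_\R g(t)e^{-2\ii ty}dt,\]
where $g(t)$ is the value at $z=\ii tv$ of $\frac w{1+w}\cF(z)Q_V(z)^{-1}\prod s_\nu^{-2}$.

The function $g$ is smooth, and all its derivatives are $O(|t|^{-2k+\epsilon})$ at infinity. Since $H(0)=1$, it is asymptotic to a non-zero multiple of $t^m$ as $t\to0$. So $h$ is continuous, rapidly decreasing, and not identically zero.

By \eqref{flat} and Proposition \ref{model}, $\overline G(kL/2+L^\epsilon)\ll L^{k-1+\epsilon}$, and this is $o(L^D)$ because $D\ge k$. Integrating $\overline G'$ from $y$ to $L^\epsilon$ and using \eqref{Gbar}, we obtain the result with $\Psi_k(y)=-\int_y^\infty h$.
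\end{proof}

\end{document}
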